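\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{example}[theorem]{Example}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\sn}{\mathrm{sn}}
\newcommand{\vol}{\mathrm{vol}}

\begin{document}

\title[Local Heat Invariants of Hyperbolic Space]{The Local Heat Invariants Do Not Characterize Hyperbolic Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $n\geq7$, we construct a complete simply connected Riemannian $n$-manifold which is nowhere locally homogeneous, although at each point all its local heat invariants are those of the hyperbolic space $H^n$. Each of its small geodesic balls has the same first Dirichlet eigenvalue as the hyperbolic ball of the same radius. For odd $n$, its shifted wave equation locally obeys the strong Huygens principle.
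\end{abstract}

\maketitle

\section{Introduction}

This article is concerned with a classical question in spectral geometry: do the heat invariants recognize constant curvature? The heat kernel of a Riemannian $n$-manifold $M$ has a short time expansion on the diagonal,
$$K(t,p,p)\sim(4\pi t)^{-n/2}\sum_{k\geq0}a_k(p)t^k .$$
The functions $a_k$ are universal polynomials in the curvature tensor and its covariant derivatives, and are called the {\it local heat invariants}. The first three of them were computed by M. Berger \cite{Be1968} and by H.P. McKean and I.M. Singer \cite{MS1967}. They already give the following rigidity (see \cite{Be1968,Ta1973} for the integrated version, and Section \ref{section-2-2} for the short proof).

\begin{proposition}\label{prop-1}
Let $2\leq n\leq5$. If the functions $a_1$ and $a_2$ of a Riemannian $n$-manifold agree with those of the $n$-dimensional space form of curvature $c$, then the manifold has constant curvature $c$.
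\end{proposition}

In higher dimensions $a_1$ and $a_2$ are no longer enough, and one asks whether the whole sequence is. The pointwise form of this question is the following.
\smallskip

\noindent{\bf Problem}\quad {\it Suppose that $a_k(p)$ equals the $k$-th local heat invariant of the $n$-dimensional space form of curvature $c$, for every $k\geq0$ and every point $p$ of a Riemannian $n$-manifold $M$. Must $M$ have constant curvature $c$?}
\bigskip

For closed manifolds, S. Tanno proved that the integrated invariants recognize constant positive curvature in dimension $6$ \cite{Ta1973}. He also proved that, in any dimension, the round sphere is determined by its spectrum among sufficiently pinched metrics \cite{Ta1980}. For $c=0$ and $n\geq6$ the answer to the Problem is negative. The heat invariants of $S^3$ and $H^3$ are the Taylor coefficients of $e^t$ and $e^{-t}$, so the symmetric space $S^3\times H^3\times\mathbb{R}^{n-6}$ has $a_k=0$ for all $k\geq1$. This example is well known (cf.\ \cite{Mi1980}).

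Small geodesic balls lead to a parallel question. L. Karp and M. Pinsky expanded the first Dirichlet eigenvalue of a ball in powers of its radius \cite{KP1987}, and the same dimension restriction appears there. The role of $S^3\times H^3$ for Brownian motion in small balls was studied by H.R. Hughes \cite{Hu1992}. In another direction, Z.I. Szab\'o constructed isospectral pairs of closed manifolds in which only one member is homogeneous \cite{Sz1999}. The homogeneous members of his pairs are not space forms.

To our knowledge, the Problem has remained open for $c\neq0$ in every dimension $n\geq7$. We answer it for $c<0$ in all these dimensions. After a scaling we may take $c=-1$.

\begin{theorem}\label{main-thm}
For every $n\geq7$ there is a complete, simply connected, real analytic Riemannian $n$-manifold $M$, no open subset of which is locally homogeneous, with the following properties.
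\begin{enumerate}
\item For all $k\geq0$ and all $p\in M$, we have $a_k(p)=a_k(H^n)$.
\item For every $p\in M$ and every sufficiently small $R>0$, the geodesic ball $B(p,R)$ has the same first Dirichlet eigenvalue as the ball of radius $R$ in $H^n$. The Dirichlet heat kernels of the two balls agree at the centers for all $t>0$.
\item If $n$ is odd, the equation $\partial_t^2u=\Delta u+\tfrac{(n-1)^2}{4}u$ on $M$ locally obeys the strong Huygens principle.
\end{enumerate}
\end{theorem}

The manifolds in Theorem \ref{main-thm} are not compact, and their curvature is unbounded. We do not settle the case $c>0$, the case $n=6$ with $c\neq0$, or the corresponding question for closed manifolds.

The strategy is to change the hyperbolic metric in a way which radial functions cannot detect. In the upper half space model, we replace the Euclidean horospheres by a product $X$ of three-dimensional space forms, whose curvatures add up to zero, and a Euclidean space. On each three-dimensional factor, conjugation by the square root of the volume density turns the radial Laplacian into the Euclidean one plus a constant. This is the simplest case of a classical property of complex groups (see Chapter II of \cite{He1984}), and it also explains the flat example above. In $X$ the constants cancel (see Lemma \ref{lemma-2}). Our observation is that the resulting identity is unaffected by a warping factor, which rescales $X$ from one horosphere to the next. So it holds around every point of the warped product (see Lemma \ref{lemma-5}), whereas the curvature tensor depends on the height (see Lemma \ref{lemma-3}).

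Section 2 collects the facts we need about heat invariants and hyperbolic space. Section 3 introduces the warped products and compares their Laplacians with the hyperbolic one. Section 4 proves Theorem \ref{main-thm}, in a form which also gives continuous families of examples.

\section{Preliminaries}

\subsection{Local heat invariants}\label{section-2-1}
Our sign convention is $\Delta=\mathrm{div}\,\mathrm{grad}$. Let $p$ be a point of a Riemannian $n$-manifold, let $d$ be the distance from $p$, and put
$$G_t=(4\pi t)^{-n/2}e^{-d^2/4t}.$$
Let $u_0,u_1,\dots$ be smooth functions near $p$, and set $u_{-1}=0$. The series $G_t\sum_{k\geq0}u_kt^k$ formally solves the heat equation if and only if
\begin{equation}\label{001}
d\,\frac{\partial u_k}{\partial d}+\Bigl(k+\frac{\Delta(d^2)-2n}{4}\Bigr)u_k=\Delta u_{k-1},\quad\forall k\geq0 .
\end{equation}
On a small ball around $p$, the equations (\ref{001}) have a unique smooth solution with $u_0(p)=1$, and the local heat invariants are
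$$a_k(p)=u_k(p)$$
(see Chapter VI of \cite{Ch1984}). This definition does not require compactness or completeness.

\subsection{Low dimensions}\label{section-2-2}
Denote by $\mathcal{R}$, $W$, $E$ and $s$ the curvature tensor, the Weyl tensor, the trace free Ricci tensor and the scalar curvature. By \cite{Be1968,MS1967},
$$a_0=1,\qquad a_1=\frac s6,\qquad a_2=\frac1{360}\bigl(12\Delta s+5s^2-2|\Ric|^2+2|\mathcal{R}|^2\bigr).$$
If $a_1$ is that of a space form, then so is $s$. This proves Proposition \ref{prop-1} for $n=2$. For $n\geq3$ we have
$$|\mathcal{R}|^2=|W|^2+\frac{4}{n-2}|E|^2+\frac{2s^2}{n(n-1)},\qquad |\Ric|^2=|E|^2+\frac{s^2}{n}.$$
So $a_2$ is then that of the space form exactly when
\begin{equation}\label{002}
|W|^2=\frac{n-6}{n-2}\,|E|^2 .
\end{equation}
For $n\leq5$, (\ref{002}) forces $W=0$ and $E=0$, which proves Proposition \ref{prop-1}.

\subsection{Conventions and notations for hyperbolic space}\label{section-2-3}
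We use the upper half space model
$$H^n=\bigl((0,\infty)\times\mathbb{R}^{n-1},\ z^{-2}(dz^2+|dv|^2)\bigr).$$
Its volume element is $z^{-n}\,dz\,dv$, and its Laplacian is
\begin{equation}\label{003}
\Delta_H=z^2(\partial_z^2+\Delta_{\mathbb{R}^{n-1}})-(n-2)z\partial_z .
\end{equation}
The distance $d$ from $o=(z_0,0)$ to $(z,v)$ is given by
\begin{equation}\label{004}
\cosh d=1+\frac{(z-z_0)^2+|v|^2}{2zz_0}.
\end{equation}
Hence the ball of radius $R$ around $o$ is
\begin{equation}\label{005}
B_H(o,R)=\{(z,v)\ |\ (z-z_0\cosh R)^2+|v|^2<z_0^2\sinh^2R\}.
\end{equation}

A function on this ball is called {\it radial} if it depends only on $d$. By (\ref{004}), a radial function depends only on $z$ and $|v|$. By the uniqueness in Section \ref{section-2-1}, the solutions $u_k^H$ of (\ref{001}) at $o$ are radial.

Let $P$ denote the average over the isotropy group $\mathrm{O}(n)$ of $o$. It is the $L^2$-orthogonal projection onto the radial functions. It preserves smoothness and the value at $o$.

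We will also use the strong Huygens principle in hyperbolic space \cite{LP1978}, in the following form.

\begin{lemma}\label{lemma-1}
Let $n\geq3$ be odd and $0<T<R$. Let $u$ be a smooth solution of $\partial_t^2u=\Delta_Hu+\tfrac{(n-1)^2}{4}u$ on $[0,T]\times B_H(o,R)$. If $u$ and $\partial_tu$ vanish at $t=0$ in a neighborhood of the sphere of radius $T$ around $o$, then $u(T,o)=0$.
\end{lemma}

\section{Warped products and radial functions}

\subsection{The fibers}\label{section-3-1}
For $\kappa\in\mathbb{R}$, let $X_\kappa$ be the complete simply connected $3$-manifold of constant curvature $\kappa$. Let $\sn_\kappa$ be the solution of $f''+\kappa f=0$ with $f(0)=0$ and $f'(0)=1$.

Fix integers $m\geq2$ and $l\geq0$, and real numbers $\kappa_1,\dots,\kappa_m$, not all zero, such that
\begin{equation}\label{006}
\kappa_1+\cdots+\kappa_m=0 .
\end{equation}
We consider the Riemannian product
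$$X=X_{\kappa_1}\times\cdots\times X_{\kappa_m}\times\mathbb{R}^l,$$
with metric $g_X$ and distance $d_X$, and we put
$$n=3m+l+1,\qquad r_*=\frac{\pi}{\sqrt{\max_i\kappa_i}} .$$

Fix $y_0\in X$, and identify $T_{y_0}X$ isometrically with $\mathbb{R}^{n-1}$. The exponential map is a diffeomorphism from $\{|v|<r_*\}$ onto the ball of radius $r_*$ around $y_0$, and we use it as a chart. In this chart $r=|v|$ is the distance from $y_0$. Let $r_i$ be the length of the component of $v$ tangent to $X_{\kappa_i}$, and define
$$w=\prod_{i=1}^m\frac{r_i}{\sn_{\kappa_i}(r_i)} .$$
This function is smooth and positive on the chart, and $w(y_0)=1$. The volume element of $X_\kappa$ in polar coordinates is $\sn_\kappa(r)^2\,dr\,d\sigma$, so
\begin{equation}\label{007}
d\vol_X=w^{-2}\,dv .
\end{equation}

\begin{lemma}\label{lemma-2}
If $F$ is a smooth function on an open subset of the chart and depends only on $r$, then
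$$\Delta_X(wF)=w\,\Delta_{\mathbb{R}^{n-1}}F .$$
\end{lemma}

\begin{proof}
On $X_\kappa$, a function $f$ of the distance from a point satisfies
$$\Delta f=f''+2\frac{\sn_\kappa'}{\sn_\kappa}f'=\frac{(\sn_\kappa f)''}{\sn_\kappa}+\kappa f .$$
For $f(r)=r/\sn_\kappa(r)$ this gives $\Delta f=\kappa f$. Adding over the factors of $X$ and using (\ref{006}), we get
$$\Delta_Xw=(\kappa_1+\cdots+\kappa_m)w=0 .$$

By (\ref{007}), the volume density of $X$ in polar coordinates is $r^{n-2}w^{-2}$. So for $r>0$,
$$\Delta_XF=F''+\Bigl(\frac{n-2}{r}-2\frac{\partial_rw}{w}\Bigr)F'.$$
By the Gauss lemma, $g_X(\nabla w,\nabla F)=(\partial_rw)F'$. Therefore
$$\Delta_X(wF)=F\Delta_Xw+2(\partial_rw)F'+w\Delta_XF=w\Bigl(F''+\frac{n-2}{r}F'\Bigr).$$
This is the required identity for $r>0$. It extends to $r=0$ by continuity.
\end{proof}

\subsection{The warped products}\label{section-3-2}
Our manifolds are obtained by substituting $X$ for $\mathbb{R}^{n-1}$ in the upper half space model.

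\begin{example}\label{example-1}
With $X$ as in Section \ref{section-3-1}, let
$$M=(0,\infty)\times X,\qquad g=z^{-2}(dz^2+g_X).$$
This is a simply connected real analytic Riemannian $n$-manifold. Every $n\geq7$ occurs, for we may take $X=S^3\times H^3\times\mathbb{R}^{n-7}$, where $(\kappa_1,\kappa_2)=(1,-1)$ and $r_*=\pi$.
\end{example}

The volume element of $M$ is $z^{-n}\,dz\,d\vol_X$, and its Laplacian is
\begin{equation}\label{008}
\Delta_M=z^2(\partial_z^2+\Delta_X)-(n-2)z\partial_z .
\end{equation}

\begin{lemma}\label{lemma-3}
At height $z$, the trace free Ricci tensor of $M$ has the eigenvalue $2\kappa_iz^2$ on the tangent space of $X_{\kappa_i}$, and vanishes on the remaining $l+1$ directions. No nonempty open subset of $M$ is locally homogeneous.
\end{lemma}

\begin{proof}
With $\tau=-\log z$, the metric is the warped product $d\tau^2+e^{2\tau}g_X$. The Ricci formula for warped products (see Chapter 9 of \cite{Bs1987}) gives
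$$\Ric=-(n-1)g+\Ric_X,$$
where $\Ric_X$ is pulled back from $X$. On $X_{\kappa_i}$ we have $\Ric_X=2\kappa_ig_X=2\kappa_iz^2g$, and $\Ric_X$ vanishes on $\mathbb{R}^l$. By (\ref{006}), $\Ric_X$ is trace free with respect to $g$, so it equals $E$. This gives the eigenvalues. It follows that
$$|E|^2=12z^4(\kappa_1^2+\cdots+\kappa_m^2),$$
which is not constant on any nonempty open subset.
\end{proof}

\begin{lemma}\label{lemma-4}
The distance $d$ between two points $(z_0,y_0)$ and $(z,y)$ of $M$ is given by
$$\cosh d=1+\frac{(z-z_0)^2+d_X(y_0,y)^2}{2zz_0}.$$
In particular, $M$ is complete.
\end{lemma}

\begin{proof}
Put $b=d_X(y_0,y)$. By (\ref{004}), we must show that $d$ is the distance from $(z_0,0)$ to $(z,b)$ in the hyperbolic plane.

Let $(z(t),y(t))$ be a piecewise smooth curve joining the two given points. The function $r(t)=d_X(y_0,y(t))$ is Lipschitz, with $|r'|\leq|y'|$ almost everywhere. So the curve $(z(t),r(t))$ in the hyperbolic plane is not longer than the given one, and it joins $(z_0,0)$ to $(z,b)$.

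Conversely, let $\gamma:[0,b]\to X$ be a unit speed minimizing geodesic from $y_0$ to $y$. The hyperbolic segment $(z(t),r(t))$ from $(z_0,0)$ to $(z,b)$ stays in the strip $0\leq r\leq b$. The curve $(z(t),\gamma(r(t)))$ in $M$ has the same length as this segment. This proves the formula.

Since $X$ is complete, the formula shows that closed balls in $M$ are compact. So $M$ is complete.
\end{proof}

\subsection{Transplantation of radial functions}\label{section-3-3}
Fix an arbitrary point $p=(z_0,y_0)\in M$. Define $R_*(p)>0$ by
$$z_0\sinh R_*(p)=r_*,$$
and let $0<R<R_*(p)$. We write $B=B(p,R)\subset M$ and $B_H=B_H(o,R)\subset H^n$, where $o=(z_0,0)$.

By (\ref{005}), we have $|v|<r_*$ on the closure of $B_H$. Comparing Lemma \ref{lemma-4} with (\ref{004}), we see that
$$\Psi(z,v)=(z,\exp_{y_0}v)$$
is a diffeomorphism between the closures of $B_H$ and $B$, and that it preserves the distance from the center. In particular, $B$ has smooth boundary. We regard $w$ as a function on the closure of $B$ which does not depend on $z$.

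For a function $F$ on $B_H$ and a function $f$ on $B$, we define
$$UF=w\cdot(F\circ\Psi^{-1}),\qquad \mathcal{M}f=P(U^{-1}f).$$
Both operators preserve smoothness, and the property of vanishing on the boundary. Since $w(y_0)=1$, we have
\begin{equation}\label{009}
(UF)(p)=F(o),\qquad(\mathcal{M}f)(o)=f(p).
\end{equation}

\begin{lemma}\label{lemma-5}
The operators $U$ and $\mathcal{M}$ have the following properties.
\begin{enumerate}
\item $U:L^2(B_H)\to L^2(B)$ is unitary.
\item $\Delta_M(UF)=U(\Delta_HF)$ for every smooth radial function $F$ on $B_H$.
\item $\mathcal{M}(\Delta_Mf)=\Delta_H(\mathcal{M}f)$ for every smooth function $f$ on $B$.
\end{enumerate}
\end{lemma}

\begin{proof}
By (\ref{007}), $\Psi$ pulls the measure $w^2\,d\vol_M$ back to $z^{-n}\,dz\,dv$. This proves (1).

A radial function $F$ depends only on $z$ and $|v|$, so Lemma \ref{lemma-2} applies on each slice where $z$ is constant. Since $w$ does not depend on $z$, (\ref{008}) gives
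$$\Delta_M(wF)=w\bigl(z^2(\partial_z^2F+\Delta_{\mathbb{R}^{n-1}}F)-(n-2)z\partial_zF\bigr).$$
By (\ref{003}), the right side is $w\Delta_HF$. This proves (2).

For (3), let $\chi$ be a smooth radial function with compact support in $B_H$. By (1), we have $\langle\mathcal{M}h,\chi\rangle=\langle h,U\chi\rangle$ for every smooth $h$ on $B$, where the brackets are the $L^2$ products. The same holds for $\Delta_H\chi$, which is again radial. Using (2) and integration by parts, we obtain
\begin{align*}
\langle\mathcal{M}\Delta_Mf,\chi\rangle
&=\langle\Delta_Mf,U\chi\rangle=\langle f,\Delta_MU\chi\rangle=\langle f,U\Delta_H\chi\rangle\\
&=\langle\mathcal{M}f,\Delta_H\chi\rangle=\langle\Delta_H\mathcal{M}f,\chi\rangle .
\end{align*}
Both $\mathcal{M}\Delta_Mf$ and $\Delta_H\mathcal{M}f$ are smooth and radial, so they coincide.
\end{proof}

\section{Counterexamples in negative curvature}

In this section $M$ is a manifold as in Example \ref{example-1} and $p$ is any point of $M$. We keep the notations of Section \ref{section-3-3}.

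\begin{lemma}\label{lemma-6}
The solutions of (\ref{001}) at $p$ are $u_k=Uu_k^H$. In particular, $a_k(p)=a_k(H^n)$ for all $k\geq0$.
\end{lemma}

\begin{proof}
Write $G_t^H$ and $G_t$ for the Gaussian factors at $o$ and $p$. Since $\Psi$ preserves the distance from the center,
$$U(G_t^Hu_k^H)=G_t\cdot Uu_k^H .$$
For each $t>0$ the function $G_t^Hu_k^H$ is smooth and radial, and $U$ commutes with $\partial_t$. So Lemma \ref{lemma-5}(2) gives
$$(\partial_t-\Delta_M)(G_t\,t^k\,Uu_k^H)=U\bigl((\partial_t-\Delta_H)(G_t^H\,t^k\,u_k^H)\bigr).$$
We divide by $G_t$, sum over $k$, and compare powers of $t$. Since the functions $u_k^H$ solve (\ref{001}) in $H^n$, the functions $Uu_k^H$ solve (\ref{001}) in $M$. They are smooth near $p$, and $(Uu_0^H)(p)=1$ by (\ref{009}). The uniqueness in Section \ref{section-2-1} yields $u_k=Uu_k^H$. Evaluation at $p$ gives $a_k(p)=u_k^H(o)=a_k(H^n)$.
\end{proof}

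As a check, note that the curvature tensor of $M$ differs from that of constant curvature $-1$ by the contribution of $X$, which has squared norm $12z^4\sum_i\kappa_i^2=|E|^2$. So $|W|^2+\tfrac4{n-2}|E|^2=|E|^2$, in agreement with (\ref{002}).

\begin{lemma}\label{lemma-7}
For $0<R<R_*(p)$, the balls $B$ and $B_H$ have the same first Dirichlet eigenvalue. Their Dirichlet heat kernels satisfy
$$K_B(t,p,p)=K_{B_H}(t,o,o),\quad\forall t>0 .$$
\end{lemma}

\begin{proof}
For $\lambda>0$, let $V_\lambda$ and $V_\lambda^H$ be the spaces of solutions of $\Delta f=-\lambda f$ which vanish on the boundary, on $B$ and $B_H$ respectively. Let $V_\lambda^{\mathrm{rad}}$ be the subspace of radial functions in $V_\lambda^H$. By Lemma \ref{lemma-5}, $U$ embeds $V_\lambda^{\mathrm{rad}}$ isometrically in $V_\lambda$, and $\mathcal{M}$ maps $V_\lambda$ into $V_\lambda^{\mathrm{rad}}$.

The first Dirichlet eigenfunction $\varphi$ of $B_H$ is radial, and can be chosen positive. Then $U\varphi$ is a positive Dirichlet eigenfunction of $B$ with the same eigenvalue. On a connected domain, only the first eigenvalue has a positive eigenfunction. This proves the first assertion.

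Now let $\psi\in V_\lambda$ be orthogonal to $UV_\lambda^{\mathrm{rad}}$. Then $\mathcal{M}\psi$ lies in $V_\lambda^{\mathrm{rad}}$ and is orthogonal to it. So $\mathcal{M}\psi=0$, and $\psi(p)=0$ by (\ref{009}). In the same way, an element of $V_\lambda^H$ orthogonal to $V_\lambda^{\mathrm{rad}}$ is annihilated by $P$, and vanishes at $o$.

Choose an orthonormal basis $\{\varphi_j\}$ of $V_\lambda^{\mathrm{rad}}$. Complete it to an orthonormal basis of $V_\lambda^H$, and complete $\{U\varphi_j\}$ to an orthonormal basis of $V_\lambda$. By the previous paragraph and (\ref{009}), the sum of the squares of the values at the center is $\sum_j\varphi_j(o)^2$ for both bases. Multiplying by $e^{-\lambda t}$ and summing over $\lambda$, we get the second assertion.
\end{proof}

\begin{lemma}\label{lemma-8}
Let $n$ be odd and $0<T<R<R_*(p)$. Let $u$ be a smooth solution of
$$\partial_t^2u=\Delta_Mu+\tfrac{(n-1)^2}{4}u$$
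on $[0,T]\times B$. If $u$ and $\partial_tu$ vanish at $t=0$ in a neighborhood of the sphere of radius $T$ around $p$, then $u(T,p)=0$.
\end{lemma}

\begin{proof}
Apply $\mathcal{M}$ in the space variable. By Lemma \ref{lemma-5}(3), $\mathcal{M}u$ solves the corresponding equation on $[0,T]\times B_H$. The values of $\mathcal{M}f$ on a sphere around $o$ depend only on the values of $f$ on the sphere of the same radius around $p$. So the initial data of $\mathcal{M}u$ vanish near the sphere of radius $T$. Lemma \ref{lemma-1} and (\ref{009}) give $u(T,p)=(\mathcal{M}u)(T,o)=0$.
\end{proof}

Lemmas \ref{lemma-3}, \ref{lemma-4} and \ref{lemma-6}--\ref{lemma-8}, applied with $X=S^3\times H^3\times\mathbb{R}^{n-7}$, prove Theorem \ref{main-thm}. Varying the numbers $\kappa_i$ gives the following more complete statement.

\begin{theorem}\label{thm-2}
Let $m\geq2$, $l\geq0$ and $n=3m+l+1$. For each nonzero $\kappa=(\kappa_1,\dots,\kappa_m)$ with $\sum_i\kappa_i=0$, denote by $M_\kappa$ the manifold of Example \ref{example-1}.
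\begin{enumerate}
\item $M_\kappa$ is complete and nowhere locally homogeneous. It has all the properties listed in Theorem \ref{main-thm}, and those concerning balls and waves hold for all radii below $R_*(p)$.
\item If $M_\kappa$ and $M_{\kappa'}$ have isometric nonempty open subsets, then $\kappa'$ is a positive multiple of a permutation of $\kappa$. So for $n\geq10$ there are continuous families of pairwise locally non-isometric examples.
\item Let $n\geq7$, and let $\Omega$ be a bounded domain in $H^n$. For small $|\varepsilon|$ there is a real analytic family of metrics $g_\varepsilon$ on $\Omega$, such that $g_0$ is the hyperbolic metric, all local heat invariants of $g_\varepsilon$ are independent of $\varepsilon$, and $g_\varepsilon$ is nowhere locally homogeneous for $\varepsilon\neq0$.
\end{enumerate}
\end{theorem}

\begin{proof}
Statement (1) has been proved above.

An isometry preserves the eigenvalues of the trace free Ricci tensor, with their multiplicities. So the first part of (2) follows from Lemma \ref{lemma-3}. For $n\geq10$ we may take $m=3$, and then the admissible $\kappa$ form a one-parameter family up to positive multiples and permutations.

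For (3), fix an admissible $\kappa$, and use the coordinates $(z,v)$ given by $\Psi$ on $M_{\varepsilon\kappa}$. They are valid for $|v|<r_*$, and $r_*\to\infty$ as $\varepsilon\to0$. So they are valid on $\Omega$ when $|\varepsilon|$ is small. Let $g_\varepsilon$ be the metric of $M_{\varepsilon\kappa}$ in these coordinates. In normal coordinates, the metric of $X_{\varepsilon\kappa_i}$ is
$$dr_i^2+\sn_{\varepsilon\kappa_i}(r_i)^2\,g_{S^2}.$$
It is real analytic in $(\varepsilon,v)$, and Euclidean for $\varepsilon=0$. Hence $g_\varepsilon$ is a real analytic family which equals the hyperbolic metric for $\varepsilon=0$. The remaining claims follow from (1).
\end{proof}

\end{document}
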